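\documentclass[10pt,letterpaper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\newcommand{\uu}{\underline{u}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\BT}{\operatorname{BT}}
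\newcommand{\id}{\operatorname{id}}
\newcommand{\fpdiv}{\operatorname{fpdiv}_{\us,\mu}}

\begin{document}

\begin{abstract}
Let $(G,\mu)$ be a pair of Hodge type over the $p$-adic integers. Daniels attached a formal $p$-divisible group with crystalline Tate tensors to every nilpotent $(G,\mu)$-display over a $p$-nilpotent ring $R$, and proved that the resulting functor is an equivalence if $R/pR$ has a $p$-basis \'etale locally. We give a short proof of this theorem, which derives it from the theory for $\GL_h$ by solving one affine equation for matrices of Witt vectors. The same proof gives the equivalence for more rings, among them those for which $R/pR$ is an excellent local complete intersection.
\end{abstract}

\title[$G$-displays and crystalline Tate tensors]{$G$-displays of Hodge type and crystalline Tate tensors: a short proof of the equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

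\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be any prime, let $G$ be a reductive group scheme over $\zz_p$, and let $\mu$ be a minuscule cocharacter of $G$ defined over $\OO=W(k_0)$, where $k_0$ is a finite field of characteristic $p$. We assume that $(G,\mu)$ is of Hodge type. More precisely, we fix a datum $\underline G=(G,\mu,\Lambda,\eta,\us)$ in which $\eta:G\hookrightarrow\GL(\Lambda)$ is a closed embedding such that $\eta\circ\mu$ has weights in $\{0,1\}$, and $\us$ is a finite family of tensors with stabilizer $G$.

A $G$-structure on a $p$-divisible group can then be described in two languages. Kim \cite{Kim} and Howard and Pappas \cite{HP} place tensors modeled on $\us$ on the Dieudonn\'e crystal, which leads to the notion of an $(\us,\mu)$-structure (Definition \ref{def-smu}). B\"ultel and Pappas \cite{BP} start from Zink's displays and ask that the structure matrix lie in $G$, which leads to $(G,\mu)$-displays (\S\ref{sub-Gdisp}). The purpose of this paper is to give a short proof of the following comparison, which is the main theorem of \cite{Dan}.

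\begin{introthm}[Daniels]\label{thm-1}
For each $p$-nilpotent $\OO$-algebra $R$ there is a functor
\begin{align*}
\BT_{\underline G,R}:
\left(\begin{array}{c}\textup{$(G,\mu)$-displays over $R$,}\\ \textup{nilpotent with respect to $\eta$}\end{array}\right)
\longrightarrow
\left(\begin{array}{c}\textup{formal $p$-divisible groups over $R$}\\ \textup{with $(\us,\mu)$-structure}\end{array}\right),
\end{align*}
compatible with base change, whose underlying $p$-divisible group is that of the Zink display induced by $\eta$. It is an equivalence whenever $R/pR$ has a $p$-basis \'etale locally.
\end{introthm}

Our argument uses the $p$-basis only to produce one auxiliary ring. Call a $p$-adic divided power thickening $S\to R/pR$ \emph{versal} if it maps to every divided power thickening over $R/pR$ (Definition \ref{def-versal}).

\begin{introthm}\label{thm-2}
The functor $\BT_{\underline G,R}$ is an equivalence whenever $R/pR$ has, \'etale locally, a versal thickening without $p$-torsion. This includes the case where $R/pR$ is an excellent local complete intersection.
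\end{introthm}

Theorem \ref{thm-2} appears to be new. It applies, for instance, to $k_0[\varepsilon]/(\varepsilon^2)$, and to $\OO_K/p^n$ for a finite ramified extension $K$ of $\OO[1/p]$. These rings do not satisfy the hypothesis of Theorem \ref{thm-1}, because they are not reduced modulo $p$.

The only earlier proof of Theorem \ref{thm-1} known to us is the original one. It establishes descent and a Tannakian formalism for higher displays over relative Witt frames. Together with Lau's lifting theorem for adjoint nilpotent $G$-displays, these yield a $G$-crystal, whose Frobenius is then computed. The equivalence is proved first in characteristic $p$, by passage to the perfect closure. It is then extended to general $R$ by setting up a Grothendieck--Messing theory on each side and comparing the two.

Here is how we avoid these steps. For a formal $p$-divisible group $X$ and a thickening $B\to A$, the value of the Dieudonn\'e crystal of $X$ on $W(B)$ is a window. A \emph{$G$-basis} of this window is a basis which is adapted to the Hodge filtration and whose structure matrix lies in $G$. Lifting a $G$-basis from $W(A)$ to $W(B)$ amounts to an equation $x=y+L(x)$ in a ring of matrices, with $L$ additive and topologically nilpotent. The equation is solved by a geometric series, and $1$ plus any partial sum lies in $G$. It follows that all lifts carry $\us$ to the same tensors, and this constructs the functor. The same equation, combined with Cartier's map $W(B)\to W(W(B))$, computes the tensors on $W(B)$ up to an error killed by $p$. That one identity gives both Frobenius equivariance and full faithfulness. Finally, a versal thickening $S$ of $R/pR$ maps \emph{onto $R$ itself}. If $S$ has no $p$-torsion, a $G$-basis over $W(S)$ can be read off from an $(\us,\mu)$-structure, and its image over $W(R)$ proves essential surjectivity.

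As in \cite{Dan}, the essential input is the theory of Zink and Lau for $p$-divisible groups without additional structure (Theorem \ref{thm-ZL}). Otherwise we use standard facts from commutative algebra and group theory, and the known agreement of the various definitions of a $(G,\mu)$-display. No result of \cite{Dan} is used. That paper also contains results on general frames and on pairs not of Hodge type, which we do not reprove.

Several of our steps come from earlier work. The contraction in Proposition \ref{prop-lift} is the one behind Zink's \cite[Thm.~44]{Zink}. Part (i) of that proposition is essentially the Hodge type case of the lifting theorems of B\"ultel and Pappas \cite[Thm.~3.5.4]{BP} and Lau \cite[\S7.1]{LauHF}, and the proof of Lemma \ref{lem-PhiG} follows \cite[\S3.1]{BP}. The weight computation \eqref{eq-frobtensor}, the reduction to banal objects, and the lifting of a trivialization along a smooth torsor all occur in \cite{Dan}. Cartier's map is used to evaluate crystals on Witt rings in \cite[\S2.2]{Zink} and in \cite{Dan}. The hypothesis of Theorem \ref{thm-2} is modeled on the torsion free divided power envelopes of de Jong and Messing \cite{dJM} and Lau \cite[\S4]{LauDD}. What we add is the estimate in Proposition \ref{prop-lift}(ii), its use in Lemma \ref{lem-witt}, and the direct argument for the equivalence in Proposition \ref{prop-main}.

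The paper is organized as follows. In \S\ref{sec-prelim} we recall thickenings, crystals and the theorem of Zink and Lau. In \S\ref{sec-Gdisp} we describe $(G,\mu)$-displays by $G$-bases and show how these lift. The tensors are constructed in \S\ref{sec-tensors}, and both theorems are proved in \S\ref{sec-main}.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item A ring or abelian group is \emph{$p$-adic} if it is $p$-adically complete and separated. Throughout, $R$ is an $\OO$-algebra in which $p$ is nilpotent, and $R_0=R/pR$.
\item $\Lambda$ is a finite free $\zz_p$-module, $\Lambda_C=\Lambda\otimes_{\zz_p}C$, and $\Lambda_\OO=\Lambda^0\oplus\Lambda^1$ is the weight decomposition for $\mu$. We regard $G$ as a subgroup of $\GL(\Lambda)$.
\item The Frobenius of $\OO$ is $\sigma$. We put $\varpi=\mu^\sigma(p)\in G(\OO[1/p])$ and $\varpi'=p\varpi^{-1}$. Both lie in $\End(\Lambda_\OO)$.
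\item We write $\us=(s_1,\dots,s_r)$ with $s_i\in\Lambda(i)$, where $M(i)=M^{\otimes m_i}\otimes(M^\vee)^{\otimes n_i}$ for a finite locally free module or crystal $M$.
\item A \emph{basis} of a $C$-module $M$ is an isomorphism $\beta:\Lambda_C\xrightarrow{\sim}M$. It gives tensors $\beta(s_i)\in M(i)$. Two bases satisfy $\beta(\us)=\beta'(\us)$ if and only if $\beta'\in\beta\, G(C)$.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Thickenings and Witt vectors}\label{sub-thick}
A \emph{thickening} is a surjection $B\to A$ from a $p$-adic ring to a $p$-nilpotent ring, with divided powers on its kernel $J$ that are compatible with those on $p\zz_p$. It is a thickening \emph{over $R$} if $A$ is an $R$-algebra. The maps $R\to R$ and $R\to R_0$ are examples. Since $x^p\in pB$ for $x\in J$, the pair $(B,K)$ is henselian for every ideal $K\subset J$. In particular $J$ lies in the Jacobson radical of $B$, and
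\begin{equation}\label{eq-hensel}
Y(B)\to Y(B/K)\ \text{ is surjective for every smooth affine $B$-scheme $Y$,}
\end{equation}
see \cite[Tags 09XD, 07M7]{Stacks}. As $\OO$ is \'etale over $\zz_p$, a thickening over $R$ is an $\OO$-algebra in a unique compatible way, and morphisms of such thickenings are $\OO$-linear.

Let $f$ and $v$ be the Frobenius and Verschiebung of $W(B)$, let $w_0:W(B)\to B$ be the projection, and let $I_{B/A}=\ker(W(B)\to A)$. We recall the following from \cite[Prop.~3, \S1.4]{Zink} and \cite[\S2.3]{LauSm}. The map $W(B)\to A$ is again a thickening, functorially in $B\to A$. The endomorphism $f$ is a Frobenius lift which respects the divided powers on $I_{B/A}+pW(B)$, and over $R$ it extends $\sigma$. Logarithmic coordinates give an additive isomorphism $W(J)\cong J^{\mathbb N}$, so the group $W(J)$ is $p$-adic. Finally, $v^{-1}$ extends to a functorial $f$-linear map
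\[
\dot f:I_{B/A}\to W(B),\qquad\text{with }\ p\dot f=f\ \text{ and }\ \dot f(W(J))\subset W(J).
\]

Cartier's homomorphism $\Delta:W(B)\to W(W(B))$ is the natural ring map with ghost components $\id,f,f^2,\dots$. It satisfies
\begin{equation}\label{eq-cartier}
w_0\circ\Delta=\id,\qquad W(w_0)\circ\Delta=\id,\qquad f\circ\Delta=\Delta\circ f,
\end{equation}
see \cite[\S2.2]{Zink}. Both $w_0$ and $\Delta$ are morphisms of thickenings of $A$. This is automatic if $B$ has no $p$-torsion, for then $W(B)$ and $W(W(B))$ have none. The general case follows by functoriality, since every thickening is a quotient, with surjectivity also on the kernels, of one of the form $\zz_p[x_a]\langle y_b\rangle^\wedge\to(\zz/p^c)[x_a]$.

\subsection{Crystals and versal thickenings}\label{sub-crystals}
Let $\mathbb E$ be a finite locally free crystal on the big crystalline site of $R$ over $\OO$, as in \cite{BBM}. Its value $\mathbb E_{B/A}$ on a thickening over $R$ is the limit of its values on the thickenings $B/p^nB\to A$ for large $n$. This is a finite projective $B$-module whose formation commutes with base change. A \emph{section} of $\mathbb E$, that is, a morphism from the unit crystal, is a compatible family of elements $t_{B/A}\in\mathbb E_{B/A}$. The identity of $B$ is a morphism from $B\to A$ to $B\to A/pA$, so these values do not change when $A$ is replaced by $A/pA$. The Frobenius pullback $\phi^*$ is formed over $R_0$. On Witt rings it is given by
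\begin{equation}\label{eq-phistar}
(\phi^*\mathbb E)_{W(B)/A}=f^*\mathbb E_{W(B)/A},\qquad (\phi^*t)_{W(B)/A}=1\otimes t_{W(B)/A}.
\end{equation}

\begin{Def}\label{def-versal}
A thickening $S\to R_0$ is \emph{versal} if, for every thickening $B\to A$ over $R_0$, the map $R_0\to A$ lifts to a divided power homomorphism $S\to B$. It is \emph{torsion free} if $S$ has no $p$-torsion.
\end{Def}

Thus a section of a crystal over $R$ is determined by its value on a versal thickening of $R_0$.

\begin{lemma}\label{lem-versal}
The ring $R_0$ has a torsion free versal thickening in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $R_0$ has a $p$-basis;
\item $R_0$ is an excellent local complete intersection;
\item $R_0$ is \'etale over an $\FF_p$-algebra which has such a thickening.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is classical. To say that $(x_j)$ is a $p$-basis means that $r\mapsto r^p$, $T_j\mapsto x_j$ defines an isomorphism $R_0[T_j]/(T_j^p-x_j)\xrightarrow{\sim}R_0$. Let $K$ be an ideal of an $\FF_p$-algebra $C$ which is killed by Frobenius. Then every $\psi:R_0\to C/K$ lifts to $C$: in the presentation above, send $r$ to the $p$th power of any lift of $\psi(r)$, and $T_j$ to a chosen lift of $\psi(x_j)$. In particular $R_0$ is formally smooth over $\FF_p$.

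A ring with a $p$-basis is of the form $S/pS$ for a $p$-adic ring $S$ without $p$-torsion \cite[Prop.~1.1.7]{BM}. Each $S/p^nS$ is flat over $\zz/p^n$ and formally smooth modulo $p$, hence formally smooth \cite[Tag 031L]{Stacks}. Given a thickening $B\to A$ over $R_0$, the ideal $J/pB$ is killed by Frobenius. So $S\to A$ lifts first to $B/pB$ and then successively to all $B/p^nB$. The resulting map $S\to B$ respects the divided powers on $pS$.

(ii) The $p$-completed divided power envelope of the surjection $\zz_p[x_a: a\in R_0]\to R_0$ is versal by its universal property. For an excellent local complete intersection it has no $p$-torsion, by \cite[Lem.~4.7]{dJM}; see also \cite[\S4]{LauDD}. (This case is not needed for Theorem \ref{thm-1}.)

(iii) Let $R_0$ be \'etale over $R_0'$, and let $S'\to R_0'$ be torsion free and versal. Lift $R_0$ to \'etale $S'/p^nS'$-algebras, and let $S$ be their limit. By flatness $S\to R_0$ is a torsion free thickening. It is versal because \'etale maps have the unique lifting property for nil ideals.
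\end{proof}

\subsection{The windows of a $p$-divisible group}\label{sub-windows}
Let $B\to A$ be a thickening, and put $I=I_{B/A}$. A \emph{window} for $B\to A$ consists of a finite projective $W(B)$-module $P$, a submodule of the form $Q=IL_0\oplus L_1$ with $P=L_0\oplus L_1$, and $f$-linear maps $F:P\to P$ and $F_1:Q\to P$. One requires that $F=pF_1$ on $Q$, that $F_1(ax)=\dot f(a)F(x)$ for $a\in I$ and $x\in P$, and that $F_1(Q)$ generate $P$. Windows for $R\to R$ are Zink's displays over $R$.

Let $F^\sharp:f^*P\to P$ be the linearization of $F$, and let $V^\sharp:P\to f^*P$ be the linear map with $V^\sharp(F_1y)=1\otimes y$ for $y\in Q$. The window is \emph{nilpotent} if some iterate $P\to(f^n)^*P$ of $V^\sharp$ vanishes modulo $I+pW(B)$.

For a $p$-divisible group $X$ over $R$, let $\DD=\DD(X)$ be its covariant Dieudonn\'e crystal \cite{BBM}. It comes with maps $\FF:\phi^*\DD\to\DD$ and $\mathbb V:\DD\to\phi^*\DD$, and with the Hodge filtration $\Fil^1\subset\DD_{R/R}$. For a thickening over $R$ we put
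\[
P_{B/A}=\DD_{W(B)/A}.
\]

\begin{thm}[Zink, Lau]\label{thm-ZL}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The module $P_{B/A}$ carries a window structure for which $Q$ is the preimage of the Hodge filtration in $\DD_{A/A}$, and $F^\sharp$, $V^\sharp$ are the values of $\FF$, $\mathbb V$. This structure is functorial in $X$ and compatible with base change in $B\to A$.
\item The functor $X\mapsto P_{R/R}$ is an equivalence from formal $p$-divisible groups over $R$ to nilpotent displays over $R$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Props.~2.1, 2.4]{LauSm}, and part (ii) is \cite[Thm.~5.1]{LauSm}. By \cite[\S8]{LauSm}, the equivalence is inverse to the functor $\BT_R$ of \cite{Zink,LauInv}. If $X$ is formal, every $P_{B/A}$ is nilpotent, since nilpotence is tested over $A/pA$.

\section{$G$-displays and their bases}\label{sec-Gdisp}

In this section we write windows in terms of matrices, recall $(G,\mu)$-displays in this language, and prove the lifting statement on which the rest of the paper depends. We fix a thickening $B\to A$ over $R$ with kernel $J$, and put $I=I_{B/A}$.

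\subsection{Structure matrices}\label{sub-matrices}
We let $f$ act on $\Lambda\otimes_{\zz_p}W(B)$ and $\End(\Lambda)\otimes_{\zz_p}W(B)$, and $\dot f$ on $\End(\Lambda)\otimes_{\zz_p}I$, through the second factor. This identifies $f^*\Lambda_{W(B)}$ with $\Lambda_{W(B)}$.

A basis $\beta$ of a window $P$ is \emph{adapted} if it carries $I\Lambda^0_{W(B)}\oplus\Lambda^1_{W(B)}$ onto $Q$. This condition depends only on $\beta$ modulo $I$. The \emph{structure matrix} $U_\beta\in\GL(\Lambda_{W(B)})$ of an adapted basis is defined by
\[
F(\beta x)=\beta U_\beta f(x)\quad(x\in\Lambda^0),\qquad F_1(\beta y)=\beta U_\beta f(y)\quad(y\in\Lambda^1).
\]
Every invertible matrix occurs, $U_\beta$ determines the pair $(P,\beta)$, and its formation commutes with base change. In the basis $\beta$ we have
\begin{equation}\label{eq-FV}
F^\sharp=U_\beta\varpi,\qquad V^\sharp=\varpi'U_\beta^{-1}.
\end{equation}
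Let $F_i^\sharp=(F^\sharp)^{\otimes m_i}\otimes((V^\sharp)^\vee)^{\otimes n_i}:f^*P(i)\to P(i)$. Since $\varpi$ lies in $G(\OO[1/p])$, the operator $\varpi^{\otimes m_i}\otimes((\varpi')^\vee)^{\otimes n_i}$ multiplies $s_i$ by $p^{n_i}$. Hence \eqref{eq-FV} gives
\begin{equation}\label{eq-frobtensor}
F_i^\sharp\big(1\otimes\beta(s_i)\big)=p^{n_i}\,\beta(U_\beta s_i).
\end{equation}

Write $g=g_{-1}+g_0+g_1$ for the decomposition of $g\in\End(\Lambda_{W(B)})$ under conjugation by $\mu$, so that $g_{-1}$ is the block from $\Lambda^1$ to $\Lambda^0$. The matrices with $g_{-1}\equiv0\bmod I$ form a ring. Let $H$ be its group of units. On this ring the \emph{divided Frobenius}
\[
\Phi(g)=\dot f(g_{-1})+f(g_0)+pf(g_1)
\]
is a ring homomorphism, because $\dot f$ is $f$-linear and $p\dot f=f$. The adapted bases of $P$ are the $\beta g$ with $g\in H$. Applying $F$ to $\beta gx$ for $x\in\Lambda^0$, and $F_1$ to $\beta gy$ for $y\in\Lambda^1$, we find
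\begin{equation}\label{eq-change}
U_{\beta g}=g^{-1}U_\beta\Phi(g).
\end{equation}
A comparison of blocks also shows that
\begin{equation}\label{eq-PhiI}
\Phi(x)=\varpi\,\dot f(x)\,\varpi'\qquad\text{for }x\in\End(\Lambda)\otimes_{\zz_p} I.
\end{equation}

\begin{lemma}\label{lem-PhiG}
If $g\in H\cap G(W(B))$, then $\Phi(g)\in G(W(B))$.
\end{lemma}
\begin{proof}
Let $G^+$ and $G^-$ be the subgroups of $G_\OO$ defined by $g_{-1}=0$ and by $g=1+g_{-1}$. They are smooth, and the multiplication $G^-\times G^+\to G_\OO$ is an open immersion \cite[Prop.~2.1.8]{CGP}. Modulo $I$ the element $g$ lies in $G^+$, and $I$ lies in the Jacobson radical. Hence $g=(1+x)q$ with $1+x\in G^-(W(B))$, $q\in G^+(W(B))$ and $x\equiv0\bmod I$. We treat the two factors separately.

The invertible matrix $q_0+zq_1$ over $W(B)[z]$ becomes $\mu(z)q\mu(z)^{-1}$ when $z$ is inverted, so it fixes $\us$. Setting $z=p$ and applying $f$, we see that $\Phi(q)=f(q_0+pq_1)$ fixes $\us$.

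Conjugation by $\mu$ shows that the closed subscheme $G^--1$ of the affine space $\Hom(\Lambda^1,\Lambda^0)$ is stable under scaling, so it equals its tangent cone along the origin. Being smooth, it is the linear subspace given by a direct summand $\mathfrak u$ of $\Hom(\Lambda^1,\Lambda^0)$. Thus $x=\sum a_jx_j$ with $a_j\in I$ and $x_j\in\mathfrak u$. Then $\Phi(1+x)=1+\sum\dot f(a_j)\sigma(x_j)$ is a point of $\sigma^*G^-\subset\sigma^*G_\OO=G_\OO$.
\end{proof}

\subsection{$G$-bases and $(G,\mu)$-displays}\label{sub-Gdisp}

\begin{Def}
A \emph{$G$-basis} of a window for $B\to A$ is an adapted basis $\beta$ with $U_\beta\in G(W(B))$.
\end{Def}

If $\beta$ is a $G$-basis, then so is $\beta g$ for all $g\in H\cap G(W(B))$, by \eqref{eq-change} and Lemma \ref{lem-PhiG}.

In the rest of this subsection, $B=A=R$. A \emph{banal $(G,\mu)$-display} over $R$ is an element $U\in G(W(R))$, and a morphism $U'\to U$ is an element $g\in H\cap G(W(R))$ with $U'=g^{-1}U\Phi(g)$. The stack of \emph{$(G,\mu)$-displays} is the associated stack for the \'etale topology. The Zink display \emph{induced by $\eta$} is, locally, the one with structure matrix $U$. If it is nilpotent, the $(G,\mu)$-display is \emph{nilpotent with respect to $\eta$}.

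This is the description given by B\"ultel and Pappas \cite[\S\S3.1, 3.2]{BP}. In \cite{Dan} a $(G,\mu)$-display is presented as an exact tensor functor of type $\mu$ from representations of $G$ to higher displays over the Witt frame. The two stacks are equivalent by \cite[Thm.~3.16]{DanT} and \cite[Lem.~5.4.2, Rmk.~6.3.4]{LauHF}. The equivalence sends $U$ to the functor whose value on a representation $\rho$ has structure matrix $\rho(U)$, so it respects the induced Zink displays. This comparison concerns definitions only, and involves no thickenings, crystals or $p$-divisible groups.

Let $\BB(R)$ be the groupoid of pairs $(X,\beta)$, where $X$ is a formal $p$-divisible group over $R$ and $\beta$ is a $G$-basis of its display $P_{R/R}$. A morphism $(X',\beta')\to(X,\beta)$ is an isomorphism $X'\to X$ which carries $\beta'(\us)$ to $\beta(\us)$.

\begin{lemma}\label{lem-banal}
The assignment $(X,\beta)\mapsto U_\beta$ identifies $\BB(R)$ with the groupoid of banal $(G,\mu)$-displays over $R$ which are nilpotent with respect to $\eta$. Consequently, the source of the functor in Theorem \ref{thm-1} is the \'etale stack associated with $\BB$.
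\end{lemma}
\begin{proof}
By Theorem \ref{thm-ZL}(ii), every nilpotent $U$ is of the form $U_\beta$. By the same theorem and \eqref{eq-change}, isomorphisms $X'\to X$ correspond to elements $g\in H$ with $U_{\beta'}=g^{-1}U_\beta\Phi(g)$, the image of $\beta'$ being $\beta g$. The tensors are respected exactly when $g\in G(W(R))$. The last assertion holds because nilpotence is an \'etale local condition.
\end{proof}

\subsection{Lifting $G$-bases}\label{sub-lift}
Let $\tilde P$ be a nilpotent window for $B\to A$, and let $P=\tilde P\otimes_{W(B)}W(A)$ be the induced display over $A$. Put $N=\End(\Lambda)\otimes_{\zz_p}W(J)$. Since $W(J)$ lies in the Jacobson radical, every basis of $P$ lifts to a basis $\gamma$ of $\tilde P$, and the other lifts are the $\gamma g$ with $g\in1+N\subset H$. Lifts of adapted bases are adapted.

\begin{prop}\label{prop-lift}
Let $\gamma$ be an adapted basis of $\tilde P$, and let $U\in U_\gamma+N$. There is a unique $g\in1+N$ with $U_{\gamma g}=U$. It has the following properties.
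\begin{enumerate}[\upshape(i)]
\item If $U$ and $U_\gamma$ lie in $G(W(B))$, then so does $g$.
\item If $pU=pU_\gamma$, then $p(g-1)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq-change} we seek a fixed point in $1+N$ of the map $T(g)=U_\gamma\Phi(g)U^{-1}$. For $x\in N$, formula \eqref{eq-PhiI} gives $T(1+x)=1+y+L(x)$, where
\[
y=(U_\gamma-U)U^{-1}\in N,\qquad L(x)=U_\gamma\varpi\,\dot f(x)\,V\in N,\qquad V=\varpi'U^{-1}.
\]
The equation to be solved is therefore $(1-L)x=y$.

The map $L$ is additive. By $f$-linearity of $\dot f$, the matrix $L^n(x)$ lies in $N\cdot V_n$, where $V_n=f^{n-1}(V)\cdots f(V)V$. By \eqref{eq-FV}, $V$ is congruent modulo $N$ to the matrix of $V^\sharp$. As $\tilde P$ is nilpotent, $V_n\equiv0$ modulo $I+pW(B)$ for some $n$. Since $f(I)\subset pW(B)$, we get $V_{n+1}=f(V_n)V\equiv0\bmod p$, and so $L^{n+1}(N)\subset pN$. The group $N$ is $p$-adic, hence $1-L$ is bijective on $N$ with inverse $\sum_{k\ge0}L^k$. This proves existence and uniqueness, and shows that $g$ is the $p$-adic limit of the elements $T^k(1)=1+\sum_{j<k}L^j(y)$.

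In case (i), every $T^k(1)$ fixes $\us$, by Lemma \ref{lem-PhiG} and induction. Hence so does the limit. In case (ii) we have $(1-L)(px)=py=0$, so $px=0$.
\end{proof}

\begin{cor}\label{cor-lift}
Every $G$-basis $\beta$ of $P$ lifts to a $G$-basis $\tilde\beta$ of $\tilde P$. The tensors $\tilde\beta(\us)$ depend only on $\beta(\us)$.
\end{cor}
\begin{proof}
The map $G(W(B))\to G(W(A))$ is surjective by \eqref{eq-hensel}. For existence, apply Proposition \ref{prop-lift} to any lift $\gamma$ of $\beta$ and any lift $U\in G(W(B))$ of $U_\beta$.

Now let $\tilde\beta$ and $\tilde\beta'$ be $G$-bases which lift $\beta$ and $\beta h$, where $h\in G(W(A))$. A lift $\tilde h\in G(W(B))$ of $h$ lies in $H$. Replacing $\tilde\beta$ by the $G$-basis $\tilde\beta\tilde h$, which has the same tensors, we may assume that $h=1$. Then $\tilde\beta'=\tilde\beta g$ with $g\in1+N$. Proposition \ref{prop-lift}(i), with $\gamma=\tilde\beta$ and $U=U_{\tilde\beta'}$, shows that $g$ fixes $\us$.
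\end{proof}

\section{Tensors on the Dieudonn\'e crystal}\label{sec-tensors}

Fix $(X,\beta)$ in $\BB(R)$, and let $\DD=\DD(X)$. In \S\ref{sub-construct} we spread the tensors $\beta(\us)$ out to sections of the crystals $\DD(i)$. In \S\ref{sub-wittvalues} we evaluate these sections on Witt rings and deduce that they are Frobenius equivariant.

\subsection{Construction of the tensors}\label{sub-construct}
Let $B\to A$ be a thickening over $R$. By Corollary \ref{cor-lift}, the image $\beta_A$ of $\beta$ in $P_{A/A}$ lifts to a $G$-basis $\tilde\beta$ of $P_{B/A}=\DD_{W(B)/A}$. Base change along $w_0$ turns $\tilde\beta$ into a basis $w_0^*\tilde\beta$ of $\DD_{B/A}$. We define
\begin{equation}\label{eq-deft}
\uu_{B/A}=\tilde\beta(\us),\qquad \ut_{B/A}=w_0^*\uu_{B/A}=(w_0^*\tilde\beta)(\us).
\end{equation}
By the same corollary, these tensors do not depend on the choice of $\tilde\beta$. By Theorem \ref{thm-ZL}(i), a morphism from $B\to A$ to $B'\to A'$ carries $\tilde\beta$ to a $G$-basis which lifts $\beta_{A'}$. So both families in \eqref{eq-deft} are compatible with morphisms of thickenings. In particular, the $\ut_{B/A}$ define sections $t_i$ of the crystals $\DD(i)$, and we write $\ut(\beta)=(t_1,\dots,t_r)$.

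The sections $\ut(\beta)$ depend only on $\beta(\us)$, again by Corollary \ref{cor-lift}. By construction they are compatible with isomorphisms of $X$ and with base change in $R$.

\subsection{Values on Witt rings and Frobenius equivariance}\label{sub-wittvalues}
Since $W(B)\to A$ is itself a thickening, we now have two families of tensors on the module $P_{B/A}$, namely $\uu_{B/A}$ and $\ut_{W(B)/A}$.

\begin{lemma}\label{lem-witt}
For every thickening $B\to A$ over $R$ we have $p\cdot\ut_{W(B)/A}=p\cdot\uu_{B/A}$.
\end{lemma}
\begin{proof}
Let $\tilde\beta$ be as in \eqref{eq-deft}. Because $\Delta$ is a morphism of thickenings, $\gamma=\Delta^*\tilde\beta$ is a basis of $\DD_{W(W(B))/A}=P_{W(B)/A}$. Put $U=\Delta(U_{\tilde\beta})\in G(W(W(B)))$. We use each of the identities \eqref{eq-cartier} once.

Since $W(w_0)\circ\Delta=\id$, the basis $\gamma$ lifts $\beta_A$, and the matrix $U$ lifts $U_{\beta_A}$. In particular $\gamma$ is adapted, and Proposition \ref{prop-lift} applies to $\gamma$ and $U$ over the thickening $W(B)\to A$.

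Since $\FF$ is a morphism of crystals and $\Delta$ commutes with $f$, the matrix of $F^\sharp$ in the basis $\gamma$ is obtained by applying $\Delta$ to its matrix in the basis $\tilde\beta$. By \eqref{eq-FV} this means $U_\gamma\varpi=U\varpi$. Multiplying by $\varpi'$ gives $pU_\gamma=pU$. Proposition \ref{prop-lift}(ii) now provides a $G$-basis $\gamma g$ which lifts $\beta_A$, with $g\equiv1$ modulo the ideal of elements killed by $p$. Therefore
\[
p\cdot\uu_{W(B)/A}=p\cdot(\gamma g)(\us)=p\cdot\gamma(\us).
\]

Finally, apply $w_0:W(W(B))\to W(B)$. The left side becomes $p\cdot\ut_{W(B)/A}$. Since $w_0\circ\Delta=\id$, the right side becomes $p\cdot\tilde\beta(\us)=p\cdot\uu_{B/A}$.
\end{proof}

Allowing the factor $p$ has spared us any comparison of the operators $F_1$ along $\Delta$. The factor does no harm, because Frobenius equivariance is required only up to isogeny. Put
\[
\FF_{(i)}=\FF^{\otimes m_i}\otimes(\mathbb V^\vee)^{\otimes n_i}:\phi^*\DD(i)\to\DD(i).
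\]
Then $p^{-n_i}\FF_{(i)}$ is the Frobenius of the isocrystal $\DD(i)[1/p]$.

\begin{cor}\label{cor-frob}
The section $\FF_{(i)}(\phi^*t_i)-p^{n_i}t_i$ of $\DD(i)$ is killed by $p$.
\end{cor}
\begin{proof}
The value of a section on $B$ is the image of its value on $W(B)$, so it suffices to evaluate on $W(B)\to A$. By \eqref{eq-phistar} and Lemma \ref{lem-witt}, $p$ times the value in question is
\[
p\cdot\big(F_i^\sharp(1\otimes\tilde\beta(s_i))-p^{n_i}\tilde\beta(s_i)\big).
\]
This vanishes by \eqref{eq-frobtensor}, because $U_{\tilde\beta}$ fixes $s_i$.
\end{proof}

\section{The comparison with formal $p$-divisible groups}\label{sec-main}

We recall the target category in \S\ref{sub-smu}, define the functor in \S\ref{sub-functor}, and prove that it is an equivalence in \S\ref{sub-proof}.

\subsection{Groups with $(\us,\mu)$-structure}\label{sub-smu}
The following is the definition of \cite[\S5.1]{Dan}, written in our notation. Condition (a) says that the $t_i$ are crystalline Tate tensors.

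\begin{Def}\label{def-smu}
An \emph{$(\us,\mu)$-structure} on a $p$-divisible group $X$ over $R$ is a family $\ut$ of sections $t_i$ of $\DD(i)$, where $\DD=\DD(X)$, with the following properties.
\begin{enumerate}[(a)]
\item Each $(t_i)_{R/R}$ lies in $\Fil^0\DD(i)_{R/R}$, and each $\FF_{(i)}(\phi^*t_i)-p^{n_i}t_i$ is killed by a power of $p$.
\item If $B\to A$ is a thickening over $R$ with $p$ nilpotent in $B$, then fppf locally on $B$ the module $\DD_{B/A}$ has a basis carrying $\us$ to $\ut_{B/A}$.
\item \'Etale locally on $R$, the module $\DD_{R/R}$ has a basis carrying $\us$ to $\ut_{R/R}$ and $\Lambda^1_R$ onto $\Fil^1$.
\end{enumerate}
\end{Def}

Let $\fpdiv(R)$ be the groupoid of formal $p$-divisible groups over $R$ with $(\us,\mu)$-structure. Its morphisms are the isomorphisms which respect the tensors.

These groupoids form an \'etale stack. Indeed, formal $p$-divisible groups satisfy fpqc descent. If $R\to R'$ is an \'etale cover and $B\to A$ is as in (b), then $A\to A\otimes_RR'$ lifts uniquely to an \'etale cover of $B$, to which the divided powers extend by flatness. Descent of modules along these covers shows that sections of a crystal form an \'etale sheaf on $R$, and that (a), (b) and (c) may be checked over $R'$.

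\subsection{The functor}\label{sub-functor}
Let $(X,\beta)$ be in $\BB(R)$. The sections $\ut(\beta)$ satisfy (b) with the basis $w_0^*\tilde\beta$ of \eqref{eq-deft}, and they satisfy (c) with the basis $w_0^*\beta$. The first half of (a) follows from this, since $s_i$ has weight $0$ for $\mu$. The second half is Corollary \ref{cor-frob}. By \S\ref{sub-construct} we obtain functors
\begin{equation}\label{eq-functor}
\BB(R)\to\fpdiv(R),\qquad(X,\beta)\mapsto(X,\ut(\beta)),
\end{equation}
compatible with base change. As the target is a stack, they extend to the \'etale stack associated with $\BB$. By Lemma \ref{lem-banal}, this defines $\BT_{\underline G,R}$ for every $R$.

\begin{rmk}
This is the functor of \cite[\S5.2]{Dan}. There the tensors of a banal object are evaluated on $B\to A$ by lifting its matrix to $G(W(B))$, identifying the resulting window with $P_{B/A}$ by the unique isomorphism which lifts $\beta_A$, and taking the image of $\us$ in $\DD_{B/A}$. That isomorphism is a $G$-basis lifting $\beta_A$.
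\end{rmk}

\subsection{Proof of Theorems \ref{thm-1} and \ref{thm-2}}\label{sub-proof}

\begin{prop}\label{prop-main}
Suppose that $R_0$ has a torsion free versal thickening $S\to R_0$, and let $X$ be a formal $p$-divisible group over $R$.
\begin{enumerate}[\upshape(i)]
\item Every $G$-basis $\beta$ of $P_{R/R}$ satisfies $\ut(\beta)_{W(R)/R}=\beta(\us)$.
\item Let $\ut$ be an $(\us,\mu)$-structure on $X$, and suppose that a basis $\bar\beta$ as in Definition \ref{def-smu}\textup{(c)} exists over $R$. Then $\ut=\ut(\beta)$ for some $G$-basis $\beta$ of $P_{R/R}$.
\end{enumerate}
\end{prop}
\begin{proof}
By versality there is a morphism $\pi:S\to R$ of thickenings of $R_0$. It is surjective, because $R=\pi(S)+pR$ and $p$ is nilpotent in $R$. The ring $W(S)$ has no $p$-torsion. Note also that $P_{R/R_0}$ is the base change of $P_{R/R}$ along the identity of $W(R)$. So the two windows have the same underlying module, and an adapted basis of $P_{R/R}$ is an adapted basis of $P_{R/R_0}$ with the same structure matrix.

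(i) Over $W(S)$ we may cancel $p$ in Lemma \ref{lem-witt}, which gives $\ut(\beta)_{W(S)/R_0}=\uu_{S/R_0}$. Applying $W(\pi)$, we get
\[
\ut(\beta)_{W(R)/R}=\ut(\beta)_{W(R)/R_0}=\uu_{R/R_0}=\uu_{R/R}=\beta(\us).
\]

(ii) Let $Y$ be the affine $W(S)$-scheme of bases of $P_{S/R_0}$ which carry $\us$ to $\ut_{W(S)/R_0}$. By Definition \ref{def-smu}(b), its restriction to each $W(S)/p^n$ is a $G$-torsor, and is therefore smooth. The basis $\bar\beta$ is a point of $Y$ with values in the quotient $\pi\circ w_0:W(S)\to R$, whose kernel lies in $I_{S/R_0}$. By \eqref{eq-hensel} it lifts successively to $W(S)/p^n$ for all large $n$. In the limit we obtain a basis $\gamma$ of $P_{S/R_0}$ which lifts $\bar\beta$ and satisfies
\[
\gamma(\us)=\ut_{W(S)/R_0}.
\]
It is adapted, because $\bar\beta$ respects the Hodge filtration. Since $W(S)$ has no $p$-torsion, Definition \ref{def-smu}(a) and \eqref{eq-phistar} give $F_i^\sharp(1\otimes\gamma(s_i))=p^{n_i}\gamma(s_i)$. Comparing with \eqref{eq-frobtensor} and cancelling $p^{n_i}$, we find $U_\gamma s_i=s_i$ for all $i$. Thus $\gamma$ is a $G$-basis.

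Let $\beta=W(\pi)^*\gamma$, a $G$-basis of $P_{R/R_0}$. As $w_0^*\beta=\bar\beta$ respects the Hodge filtration over $R$, the basis $\beta$ is adapted for $P_{R/R}$. Hence it is a $G$-basis of $P_{R/R}$. By construction $\gamma$ is a $G$-basis which lifts $\beta_{R_0}$, so \eqref{eq-deft} gives
\[
\ut(\beta)_{S/R_0}=w_0^*\big(\gamma(\us)\big)=w_0^*\,\ut_{W(S)/R_0}=\ut_{S/R_0}.
\]
Since $S$ is versal, it follows that $\ut(\beta)=\ut$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}]
The functor was constructed in \S\ref{sub-functor}. Suppose that $R_0$ has a torsion free versal thickening \'etale locally. We show that the functor is an equivalence of stacks on the small \'etale site of $R$. This may be checked locally, so by Lemma \ref{lem-versal}(iii) we may assume that Proposition \ref{prop-main} applies to every \'etale $R$-algebra.

Part (i) of the proposition shows that an isomorphism of formal $p$-divisible groups which carries $\ut(\beta')$ to $\ut(\beta)$ also carries $\beta'(\us)$ to $\beta(\us)$. So \eqref{eq-functor} is fully faithful. Every $(G,\mu)$-display is locally banal, hence the morphism of stacks is fully faithful. By part (ii) it is locally essentially surjective, and so it is an equivalence. Together with Lemma \ref{lem-versal}(ii), this proves Theorem \ref{thm-2}. Together with Lemma \ref{lem-versal}(i), it proves Theorem \ref{thm-1}.
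\end{proof}

\begin{thebibliography}{BBM82}

\bibitem[BBM82]{BBM} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[BM90]{BM} P. Berthelot and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline III}, The Grothendieck Festschrift, Vol.~I, Progr. Math. 86, Birkh\"auser, 1990, 173--247.

\bibitem[BP20]{BP} O. B\"ultel and G. Pappas, \emph{$(G,\mu)$-displays and Rapoport--Zink spaces}, J. Inst. Math. Jussieu \textbf{19} (2020); arXiv:1702.00291.

\bibitem[CGP15]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[Dan20]{Dan} P. Daniels, \emph{$G$-displays of Hodge type and formal $p$-divisible groups}, arXiv:2009.09044.

\bibitem[Dan21]{DanT} P. Daniels, \emph{A Tannakian framework for $G$-displays and Rapoport--Zink spaces}, Int. Math. Res. Not. (2021); arXiv:1906.00899.

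\bibitem[dJM99]{dJM} A. J. de Jong and W. Messing, \emph{Crystalline Dieudonn\'e theory over excellent schemes}, Bull. Soc. Math. France \textbf{127} (1999), 333--348.

\bibitem[HP17]{HP} B. Howard and G. Pappas, \emph{Rapoport--Zink spaces for spinor groups}, Compos. Math. \textbf{153} (2017), 1050--1118.

\bibitem[Kim18]{Kim} W. Kim, \emph{Rapoport--Zink spaces of Hodge type}, Forum Math. Sigma \textbf{6} (2018); arXiv:1308.5537.

\bibitem[Lau08]{LauInv} E. Lau, \emph{Displays and formal $p$-divisible groups}, Invent. Math. \textbf{171} (2008), 617--628.

\bibitem[Lau13]{LauSm} E. Lau, \emph{Smoothness of the truncated display functor}, J. Amer. Math. Soc. \textbf{26} (2013), 129--165; arXiv:1006.2723.

\bibitem[Lau18]{LauDD} E. Lau, \emph{Divided Dieudonn\'e crystals}, arXiv:1811.09439.

\bibitem[Lau21]{LauHF} E. Lau, \emph{Higher frames and $G$-displays}, Algebra Number Theory \textbf{15} (2021); arXiv:1809.09727.

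\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Zin02]{Zink} T. Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque \textbf{278} (2002), 127--248.

\end{thebibliography}

\end{document}
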